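\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[totalwidth=14cm,totalheight=21cm,hmarginratio=1:1]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\Teich}{\mathrm{Teich}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\B}{\mathfrak{B}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\begin{document}

\title[The compactified maximal component via earthquakes]
{The compactified maximal component is a ball:\\ a proof via earthquakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

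\begin{abstract}
Martone, Ouyang and Tamburelli proved that the space of maximal surface group
representations into $\PSL(2,\R)\times\PSL(2,\R)$, compactified by cores of
products of trees, is a closed ball. We give a short proof, in which the
homeomorphism is written down using earthquakes and its continuity at the
boundary comes from the triangle inequality in the hyperbolic plane. The same
argument applies to the Weyl chamber length compactification for
$\PSL(2,\R)^n$, for every $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Thurston compactified Teichm\"uller space by recording the lengths of closed
curves up to scale. The points at infinity are projective measured laminations,
and the resulting space is a closed ball. For the higher Teichm\"uller spaces
one has compactifications in the same spirit, and one would like to know
whether they are balls too.

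We consider this question for $G=\PSL(2,\R)\times\PSL(2,\R)$. Throughout, $S$ is
a closed connected oriented surface of genus $g\geq 2$. By Goldman
\cite{Goldman}, the maximal component $\Max(S)$ of the $G$-character variety of
$\pi_1(S)$ is $\Teich(S)\times\Teich(S)$. Each of its points determines an
equivariant minimal Lagrangian in $\h^2\times\h^2$ (Schoen \cite{Schoen}).
Ouyang \cite{Ouyang} showed that these surfaces degenerate to cores of products
of two $\R$-trees dual to measured laminations, and so compactified $\Max(S)$ by
the space $\Pp\Core(\mathcal T,\mathcal T)$ of such cores up to scale. Our
purpose is to give a simpler proof of the main theorem of Martone, Ouyang and
Tamburelli.

\begin{bigthm}[\cite{MOT}]\label{thm:A}
The compactification
$\B=\Max(S)\sqcup\Pp\Core(\mathcal T,\mathcal T)$
is homeomorphic to the closed unit ball of $\R^{12g-12}$.
\end{bigthm}

We start, as \cite{MOT} does, from Ouyang's identification of $\B$ with the case
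$n=2$ of the space
\[
\B_n=\Teich(S)^n\sqcup\Pp\big(\ML(S)^n\big),
\]
whose topology is recalled in Section \ref{sec:background}. The problem is to
understand how the two pieces fit together. Thurston's theorem, applied in each
factor, does not settle this: a boundary point of $\B_n$ also remembers the
relative speeds at which the factors diverge. Earthquakes keep track of these
speeds. Fix $X\in\Teich(S)$, let $E(\lambda)$ be the left earthquake of $X$
along $\lambda$, and identify the cone $\ML(S)^n$ with the Euclidean space
$\R^{n(6g-6)}$.

\begin{bigthm}\label{thm:B}
For every $n\geq1$, the formula
\[
\Psi(\lambda)=
\begin{cases}
\Big(E\big(\tfrac{\lambda_1}{1-\|\lambda\|}\big),\dots,
     E\big(\tfrac{\lambda_n}{1-\|\lambda\|}\big)\Big)&\text{if }\|\lambda\|<1,\\[4pt]
[\lambda_1,\dots,\lambda_n]&\text{if }\|\lambda\|=1
\end{cases}
\]
defines a homeomorphism from the closed unit ball of $\ML(S)^n$ onto $\B_n$.
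\end{bigthm}

The map $\Psi$ is bijective by Thurston's earthquake theorem. It is continuous
because the length of a closed curve $\gamma$ on $E(\lambda)$ differs from
$i(\lambda,\gamma)$ by at most the length of $\gamma$ on $X$, whatever
$\lambda$ is. We prove this inequality in Section \ref{sec:lengths}. It is all
that Theorem \ref{thm:B} requires about degenerating hyperbolic surfaces. In
particular, Thurston's closed ball theorem is not an input, but the case $n=1$
of the conclusion.

\subsection*{Historical remarks}
The proof in \cite{MOT} uses Wolf's parameterization of $\Teich(S)$ by Hopf
differentials of harmonic maps \cite{Wolf89}. To reach the boundary, it also
needs the convergence of rescaled harmonic maps to harmonic maps into trees
\cite{Wolf95} and the Hubbard--Masur theorem \cite{HM}. The boundary map is
defined as a limit, which must be shown to be independent of the approximating
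sequence, and the map and its inverse are then checked to be continuous. We keep
from \cite{Wolf89,MOT} the idea of comparing with the radial compactification of
a vector space. The earthquake theorem takes the place of Wolf's
parameterization, and the elementary inequality above takes the place of the
whole boundary analysis.

That inequality is not new. It appears in work of Bonsante and Schlenker
\cite[Section 7]{BS}, who use it to show that the earthquake map is proper, and
our proof is a version of theirs. The convergence of earthquake paths in
Thurston's compactification is also well known (see \cite{Papadopoulos,Saric}
for earthquakes and the Thurston boundary), and we claim no novelty for $n=1$.
In that case Cooper and Pfaff \cite{CP} have announced different coordinates,
built from collars, in which lengths and intersection numbers again differ by a
bounded amount, and they deduce from this that Thurston's compactification is
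radial. For general $n$, Burger, Iozzi, Parreau and Pozzetti \cite{BIPP} showed
that the boundary of $\Teich(S)^n$ in the Weyl chamber length compactification
of Parreau \cite{Parreau} is the sphere $\Pp(\ML(S)^n)$. Our contribution is the
observation that the earthquake inequality gives the topology of the entire
compactified product at once.

\section{Background}\label{sec:background}

\subsection{Laminations and length spectra}
Let $\mathcal C$ be the set of free homotopy classes of essential closed curves
on $S$, and give $V=\R_{\geq0}^{\mathcal C}$ the topology of pointwise
convergence. A point $Y\in\Teich(S)$ has a length spectrum $\ell_Y\in V$. A
measured lamination $\lambda\in\ML(S)$, possibly zero, has an intersection
function $i_\lambda=i(\lambda,\cdot)\in V$. Both maps to $V$ are continuous, and
$i_{t\lambda}=t\,i_\lambda$ for $t>0$. We use the following standard facts, due
to Thurston (see \cite[Expos\'es 6--8]{FLP}, \cite{PH}, \cite{Bonahon}).
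\begin{enumerate}[label=(\roman*)]
\item\label{it:cone} There is a homeomorphism $\ML(S)\to\R^{6g-6}$ commuting
with multiplication by positive scalars (Dehn--Thurston coordinates).
\item\label{it:dense} Weighted simple closed curves are dense in $\ML(S)$.
\item\label{it:inj} The function $i_\lambda$ determines $\lambda$, the ray
through $\ell_Y$ determines $Y$, and no $\ell_Y$ is equal to any $i_\lambda$.
\end{enumerate}

For a cone $W$, write $\Pp(W)=(W\setminus\{0\})/\R_{>0}$, with the quotient
topology. By \ref{it:inj}, the assignments
\[
(Y_1,\dots,Y_n)\mapsto[\ell_{Y_1},\dots,\ell_{Y_n}],\qquad
[\lambda_1,\dots,\lambda_n]\mapsto[i_{\lambda_1},\dots,i_{\lambda_n}]
\]
identify $\B_n$ with a subset of $\Pp(V^n)$, and $\B_n$ carries the subspace
topology. This topology is Hausdorff. Indeed, two distinct points of $\Pp(V^n)$
have nonzero, non-proportional restrictions to some finite set of coordinates.
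Restriction to those coordinates is a continuous map from an open set containing
both points to a simplex, and it takes different values at the two points.

\subsection{Cores and the topology of \texorpdfstring{$\B$}{B}}
A measured lamination $\lambda$ is dual to an $\R$-tree $T_\lambda$, on which
$\pi_1(S)$ acts with translation length function $i_\lambda$. An element of
$\Core(\mathcal T,\mathcal T)$ is the Guirardel core \cite{Guirardel} of a
product $T_{\lambda_1}\times T_{\lambda_2}$, regarded as a subset of that
product. It is thus labeled by the ordered pair $(\lambda_1,\lambda_2)$. The
space $\B$ carries the equivariant Gromov--Hausdorff topology. For rescaled
hyperbolic planes tending to a tree, this convergence amounts to convergence of
length functions \cite{Bestvina,Paulin88,Paulin89}. The corresponding statement
for $\B$ is part of Ouyang's construction of the compactification. We quote it
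in the form used in \cite[Section 4]{MOT}.

\begin{thm}[{Ouyang \cite[Theorem 6.13]{Ouyang}}]\label{thm:ouyang}
The bijection $\B_2\to\B$ which is the identity on $\Max(S)=\Teich(S)^2$, and
which sends $[\lambda_1,\lambda_2]$ to the projective class of the core of
$T_{\lambda_1}\times T_{\lambda_2}$, is a homeomorphism.
\end{thm}

This theorem serves only to express the topology of $\B$ in terms of lengths.
It plays no part in the proof of Theorem \ref{thm:B}.

\subsection{Earthquakes}\label{ss:earthquakes}
Fix $X\in\Teich(S)$. Given a simple closed geodesic $c$ on $X$ and $a>0$, cut
$X$ along $c$ and reglue the two sides after a shift of length $a$ to the left.
The result is a hyperbolic surface $E(ac)$, marked as follows. A closed curve on
$X$ transverse to $c$ corresponds to the closed curve on $E(ac)$ which follows
the same arcs in the complement of $c$ and which, each time it arrives at $c$,
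turns left and slides a distance $a$ along $c$ before leaving on the other side.

\begin{thm}[Earthquake theorem, \cite{Kerckhoff,Thurston}]\label{thm:earthquake}
The assignment $ac\mapsto E(ac)$ extends to a continuous bijection
$E\colon\ML(S)\to\Teich(S)$.
\end{thm}

\section{Lengths after an earthquake}\label{sec:lengths}

This section contains the geometric part of the proof. What matters in the
following estimate is that its right-hand side does not involve $\lambda$.

\begin{prop}[{cf.\ \cite[Section 7]{BS}}]\label{prop:estimate}
For all $\lambda\in\ML(S)$ and $\gamma\in\mathcal C$,
\[
\big|\ell_{E(\lambda)}(\gamma)-i_\lambda(\gamma)\big|\leq\ell_X(\gamma).
\]
\end{prop}

\begin{proof}
By continuity and \ref{it:dense}, we may assume that $\lambda=ac$ is a weighted
simple closed geodesic. Put $Y=E(ac)$. Suppose that the closed geodesic
representing $\gamma$ on $X$ crosses $c$ exactly $m$ times, so that
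$i_\lambda(\gamma)=ma$. If $m=0$, it remains a geodesic of the same length on
$Y$, and we are done.

Assume $m\geq1$. By Section \ref{ss:earthquakes}, $\gamma$ is represented on $Y$
by a closed path made of $m$ geodesic arcs of total length $\ell_X(\gamma)$,
alternating with $m$ slides of length $a$ along $c$. Hence
\[
\ell_Y(\gamma)\leq ma+\ell_X(\gamma).
\]

For the other inequality, lift this path to a bi-infinite path in
$\widetilde Y=\h^2$. Denote its successive slides by $[p_k,q_k]$,
$k\in\mathbb Z$, and let $c_k$ be the lift of $c$ containing $[p_k,q_k]$. A deck
transformation $h$ representing $\gamma$ preserves the path and raises all
indices by $m$. The geodesic arc $[q_k,p_{k+1}]$ leaves $c_k$ transversely, so
$c_k$ and $c_{k+1}$ are distinct, hence disjoint. The path changes sides at each
slide, so $c_k$ separates $c_{k-1}$ from $c_{k+1}$. Thus the half-planes $H_k$
bounded by $c_k$ and containing $c_{k+1}$ form a strictly decreasing sequence.

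Since $hH_k=H_{k+m}\subsetneq H_k$, the attracting fixed point of $h$ lies in
the closure of $H_k$, and the repelling one in the closure of its complement.
Neither is an endpoint of $c_k$, because two axes of a Fuchsian group with a
common endpoint coincide, whereas $hc_k\neq c_k$. So the oriented axis $A$ of
$h$ enters each $H_k$ at a point $o_k\in c_k$, and these points occur along $A$
in the order of their indices. We have
\begin{equation}\label{eq:sums}
\sum_{k=1}^m d(q_k,p_{k+1})=\ell_X(\gamma),\qquad
\sum_{k=1}^m d(o_k,o_{k+1})=\ell_Y(\gamma).
\end{equation}

For $x\in c_k$, let $s(x)=\pm d(x,o_k)$, with the positive sign when $x$ is to
the left of $A$. The function $s$ is $h$-invariant. As $A$ and the path cross
$c_k$ in the same direction and every slide is to the left,
$s(q_k)-s(p_k)=a$. We claim that
\begin{equation}\label{eq:step}
|s(q_k)-s(p_{k+1})|\leq d(q_k,p_{k+1})+d(o_k,o_{k+1}).
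\end{equation}
If $s(q_k)s(p_{k+1})\geq0$, the left-hand side is
$|d(q_k,o_k)-d(p_{k+1},o_{k+1})|$, and \eqref{eq:step} is the triangle
inequality. Otherwise $[q_k,p_{k+1}]$ meets $A$ at a point $z$. The strip
between $c_k$ and $c_{k+1}$ is convex, so $z\in[o_k,o_{k+1}]$. The left-hand
side is now
\[
d(q_k,o_k)+d(p_{k+1},o_{k+1})
\leq d(q_k,z)+d(z,o_k)+d(p_{k+1},z)+d(z,o_{k+1}),
\]
and the last sum equals the right-hand side of \eqref{eq:step}.

Finally $s(p_{m+1})=s(p_1)$, so \eqref{eq:sums} and \eqref{eq:step} give
\[
ma=\sum_{k=1}^m\big(s(q_k)-s(p_k)\big)
  =\sum_{k=1}^m\big(s(q_k)-s(p_{k+1})\big)
  \leq\ell_X(\gamma)+\ell_Y(\gamma).\qedhere
\]
\end{proof}

\section{Thurston's compactification for products}\label{sec:ball}

We now prove Theorems \ref{thm:A} and \ref{thm:B} together. Use \ref{it:cone} to
identify $\ML(S)^n$ with $\R^{n(6g-6)}$, and let $D$ be the closed unit ball.

\begin{thm}\label{thm:ball}
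The map $\Psi\colon D\to\B_n$ of Theorem \ref{thm:B} is a homeomorphism. In
particular, $\B$ is a closed ball of dimension $12g-12$.
\end{thm}

\begin{proof}
For $\lambda=(\lambda_1,\dots,\lambda_n)\in D$, write $t=1-\|\lambda\|$. The map
$\lambda\mapsto\lambda/t$ is a bijection from the open ball to $\ML(S)^n$. By
Theorem \ref{thm:earthquake}, $\Psi$ therefore maps the open ball bijectively
onto $\Teich(S)^n$. It maps the unit sphere bijectively onto $\Pp(\ML(S)^n)$,
since each ray meets the sphere once. Hence $\Psi$ is a bijection.

As a point of $\Pp(V^n)$, $\Psi(\lambda)$ is represented by the nonzero vector
$L(\lambda)\in V^n$ with components
\[
L_j(\lambda)=
\begin{cases}
t\,\ell_{E(\lambda_j/t)}&\text{if }t>0,\\
i_{\lambda_j}&\text{if }t=0.
\end{cases}
\]
The map $L$ is continuous on the open ball because $E$ is continuous. Apply
Proposition \ref{prop:estimate} to $\lambda_j/t$ and multiply by $t$. For every
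$\gamma\in\mathcal C$ we obtain
\begin{equation}\label{eq:scaled}
\big|L_j(\lambda)(\gamma)-i_{\lambda_j}(\gamma)\big|
\leq(1-\|\lambda\|)\,\ell_X(\gamma),
\end{equation}
which also holds, trivially, on the unit sphere. So if $\lambda\in D$ tends to a
point $\mu$ of the sphere, then $L_j(\lambda)(\gamma)$ tends to
$i_{\mu_j}(\gamma)=L_j(\mu)(\gamma)$. Thus $L$, and with it $\Psi$, is
continuous on $D$.

A continuous bijection from a compact space to a Hausdorff space is a
homeomorphism. This proves the first statement. The second is the case $n=2$, by
Theorem \ref{thm:ouyang}.
\end{proof}

\begin{rmk}
The proof uses little about the topology of $\B$. Consider any Hausdorff
topology on this set which induces the usual topologies on $\Teich(S)^2$ and
$\Pp(\ML(S)^2)$, and in which $(Y_{1,k},Y_{2,k})$ converges to
$[\lambda_1,\lambda_2]$ whenever there are positive numbers $t_k\to0$ with
$t_k\ell_{Y_{j,k}}\to i_{\lambda_j}$ for $j=1,2$. Splitting a convergent
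sequence in $D$ into its interior and boundary terms and using
\eqref{eq:scaled}, we see that $\Psi$ is continuous for this topology, hence
again a homeomorphism.
\end{rmk}

\begin{rmk}
By Theorem \ref{thm:ball}, $\B_n$ is compact and $\Teich(S)^n$ is dense in it.
So $\B_n$ is the closure of $\Teich(S)^n$ in $\Pp(V^n)$, which is by definition
the Weyl chamber length compactification of the maximal component for
$\PSL(2,\R)^n$. This compactification is therefore a closed ball of dimension
$n(6g-6)$, and we recover the description of its boundary in \cite{BIPP}. The
mapping class group acts on it by homeomorphisms, since it acts on $V^n$ by
permuting coordinates.
\end{rmk}

\begin{thebibliography}{BIPP21}

\bibitem[Bes88]{Bestvina}
M.~Bestvina, \emph{Degenerations of the hyperbolic space},
Duke Math. J. \textbf{56} (1988), 143--161.

\bibitem[Bon88]{Bonahon}
F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents},
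Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[BS09]{BS}
F.~Bonsante and J.-M.~Schlenker, \emph{AdS manifolds with particles and
earthquakes on singular surfaces}, Geom. Funct. Anal. \textbf{19} (2009),
41--82; arXiv:math/0609116.

\bibitem[BIPP21]{BIPP}
M.~Burger, A.~Iozzi, A.~Parreau and M.~B.~Pozzetti, \emph{Weyl chamber length
compactification of the $\PSL(2,\R)\times\PSL(2,\R)$ maximal character variety},
arXiv:2112.13624.

\bibitem[CP24]{CP}
D.~Cooper and C.~Pfaff, \emph{Collar parameters for Teichm\"uller space \&
measured foliations on a surface}, research announcement, arXiv:2404.17081.

\bibitem[FLP79]{FLP}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les
surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[Gol88]{Goldman}
W.~M.~Goldman, \emph{Topological components of spaces of representations},
Invent. Math. \textbf{93} (1988), 557--607.

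\bibitem[Gui05]{Guirardel}
V.~Guirardel, \emph{C{\oe}ur et nombre d'intersection pour les actions de
groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005),
847--888.

\bibitem[HM79]{HM}
J.~Hubbard and H.~Masur, \emph{Quadratic differentials and foliations},
Acta Math. \textbf{142} (1979), 221--274.

\bibitem[Ker83]{Kerckhoff}
S.~P.~Kerckhoff, \emph{The Nielsen realization problem},
Ann. of Math. (2) \textbf{117} (1983), 235--265.

\bibitem[MOT21]{MOT}
G.~Martone, C.~Ouyang and A.~Tamburelli, \emph{A closed ball compactification of
a maximal component via cores of trees}, arXiv:2110.06106.

\bibitem[Ouy23]{Ouyang}
C.~Ouyang, \emph{High energy harmonic maps and degeneration of minimal
surfaces}, Geom. Topol. \textbf{27} (2023), 1691--1746; arXiv:1910.06999.
Theorem numbering as cited in \cite{MOT}.

\bibitem[Pap91]{Papadopoulos}
A.~Papadopoulos, \emph{On Thurston's boundary of Teichm\"uller space and the
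extension of earthquakes}, Topology Appl. \textbf{41} (1991), 147--177.

\bibitem[Par12]{Parreau}
A.~Parreau, \emph{Compactification d'espaces de repr\'esentations de groupes de
type fini}, Math. Z. \textbf{272} (2012), 51--86.

\bibitem[Pau88]{Paulin88}
F.~Paulin, \emph{Topologie de Gromov \'equivariante, structures hyperboliques et
arbres r\'eels}, Invent. Math. \textbf{94} (1988), 53--80.

\bibitem[Pau89]{Paulin89}
F.~Paulin, \emph{The Gromov topology on $\R$-trees},
Topology Appl. \textbf{32} (1989), 197--221.

\bibitem[PH92]{PH}
R.~C.~Penner with J.~L.~Harer, \emph{Combinatorics of train tracks},
Ann. of Math. Stud. 125, Princeton University Press, 1992.

\bibitem[Sar15]{Saric}
D.~\v{S}ari\'c, \emph{Thurston's boundary to infinite-dimensional Teichm\"uller
spaces: geodesic currents}, arXiv:1505.01099.

\bibitem[Sch93]{Schoen}
R.~Schoen, \emph{The role of harmonic mappings in rigidity and deformation
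problems}, in: Complex geometry (Osaka, 1990), Lecture Notes in Pure and Appl.
Math. 143, Dekker, 1993, 179--200.

\bibitem[Thu86]{Thurston}
W.~P.~Thurston, \emph{Earthquakes in two-dimensional hyperbolic geometry}, in:
Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note
Ser. 112, Cambridge University Press, 1986, 91--112.

\bibitem[Wol89]{Wolf89}
M.~Wolf, \emph{The Teichm\"uller theory of harmonic maps},
J. Differential Geom. \textbf{29} (1989), 449--479.

\bibitem[Wol95]{Wolf95}
M.~Wolf, \emph{Harmonic maps from surfaces to $\R$-trees},
Math. Z. \textbf{218} (1995), 577--593.

\end{thebibliography}

\end{document}
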